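# Pluricanonical Maps of Varieties with Large Prosolvable Fundamental Group

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study adjoint and pluricanonical linear systems on a smooth complex projective $n$-fold $X$ whose fundamental group has a generically large prosolvable quotient $\Gamma$. The case in which $\Gamma$ is abelian is that of varieties of maximal Albanese dimension.

When $\Gamma$ is solvable of derived length $\ell$, we prove that any sum of $\ell+2$ adjoint bundles is birational. If $X$ is of general type, $|mK_X|$ is therefore birational for $m\ge 2\ell+4$, in every dimension. For an arbitrary prosolvable $\Gamma$ we prove birationality for $m\geq C\rho(X)\log n$, where $\rho(X)$ is the Picard number and $C$ is an absolute constant.

# Introduction

The least $m$ for which the $m$-canonical map of a variety of general type is birational can grow very quickly with the dimension. Varieties of maximal Albanese dimension behave differently. Chen and Hacon [5, 6] showed that their 6-canonical map is always birational, and Pareschi and Popa [20] explained this through continuous global generation. Tirabassi [22] lowered the bound to 4, and Jiang, Lahoz and Tirabassi [14] reached the optimal value 3.

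These varieties form the abelian case of a class introduced by Kollár [15, 16]. A quotient $\Gamma$ of the algebraic fundamental group $\hat\pi_1(X)$ is *generically large* if, for every positive dimensional subvariety through a very general point of $X$, the fundamental group of its desingularization has infinite image in $\Gamma$. Thus $X$ has maximal Albanese dimension exactly when the abelianization of $\hat\pi_1(X)$ is generically large.

For an $n$-fold of general type with generically large $\hat\pi_1$, Kollár proved that $|mK_X|$ is birational for $m\ge 10^n$. As observed in [5], the work of Angehrn and Siu [1] suggests a quadratic bound. The constant bounds above rely instead on $\mathrm{Pic}^0(X)$, which may well be trivial in Kollár's setting. One would like to know how much of the abelian picture survives for nonabelian groups.

We give an answer for solvable and prosolvable groups. An *adjoint bundle* will be a line bundle $K_X+L$ with $L$ big.

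**Theorem A.** *Let $X$ be a smooth projective variety such that $\hat\pi_1(X)$ has a generically large solvable quotient of derived length $\ell$. Then*

1. *$|B_1+\dots+B_{\ell+2}|$ is birational for all adjoint bundles $B_1,\dots,B_{\ell+2}$;*
2. *if $X$ is of general type, $|mK_X|$ is birational for every $m\ge 2\ell+4$.*

For $\ell=1$ one recovers the exponent 3 of Lefschetz's theorem and the bound 6 of Chen–Hacon.

Our main result allows the derived length to be infinite. Let $\lambda(X)$ be the greatest length of a chain
$$X=F_0\supsetneq F_1\supsetneq\dots\supsetneq F_\lambda=\{x\}$$
of fibers, through a general point $x$, of almost holomorphic fibrations of $X$. It is at most the dimension, and at most the Picard number $\rho(X)$.

**Theorem B.** *There is an absolute constant $C$ with the following property. Let $X$ be a smooth projective variety of dimension $n\geq2$ such that $\hat\pi_1(X)$ has a generically large prosolvable quotient, and let $m\ge C\lambda(X)\log n$. Then*

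1. *$|mB|$ is birational for every adjoint bundle $B$;*
2. *if $X$ is of general type, $|mK_X|$ is birational.*

The hypothesis allows fundamental groups that are far from solvable. It holds whenever $X$ carries a generically large $\mathbb Z_p$-local system, of any rank, that is trivial modulo $p$. For instance, it holds for smooth compact quotients of bounded symmetric domains by principal congruence subgroups, and for their smooth subvarieties. For Picard number one the statement simplifies.

**Particular Case C.** *Let $X$ be a smooth projective variety of general type, of dimension $n\geq2$ and Picard number one. If $X$ has solvable étale Galois covers of arbitrarily large degree, then $|mK_X|$ is birational for every $m\ge C\log n$.*

The proofs start from Kollár's observation that adjoint systems become birational on a suitable étale cover. The point is that one can come back down an abelian cover at the price of a single adjoint bundle, whatever the degree of the cover. This gives Theorem A.

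For Theorem B we must limit the number of abelian steps. Subvarieties of small degree generate a fibration, whose base is fibered in rationally connected varieties over a non-uniruled variety. Only $O(\log n)$ steps of the derived series can be supported on the fibers of these two maps. After that many steps we can therefore pass to a smaller almost holomorphic fiber.

Section 1 collects known results and Section 2 studies subvarieties of small degree. Theorem A is proved in Section 3. Sections 4 and 5 contain the two remaining ingredients of Theorem B, which is proved in Section 6.

**Notation.** We work over $\mathbb C$, and $X$ is smooth and projective of dimension $n$. Line bundles are written additively, and their pullbacks are usually denoted by the same letter. The group $\Gamma$ is a profinite quotient of $\hat\pi_1(X)$. An open normal subgroup $U\subset\Gamma$ defines an étale Galois cover $X_U\to X$, called a *$\Gamma$-cover*; there are countably many of these. The closed derived series of a group $N$ is denoted by $N^{(j)}$.

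# 1. Background Material

## 1.1 Multiplier Ideals and Seshadri Constants

Our reference is [18]. Let $Y$ be smooth and projective of dimension $n$. Let $P\equiv K_Y+D+A$ be a line bundle, with $D$ an effective and $A$ an ample $\mathbb Q$-divisor. Nadel vanishing, applied on an étale cover, gives
$$H^i(Y,P\otimes\mathscr J(D)\otimes\mathscr E)=0\qquad (i>0)\tag{1.1}$$
for every flat vector bundle $\mathscr E$ with finite monodromy.

**Lemma 1.1** (cf. [7]). *Let $\Sigma$ consist of one or two points at which $\mathscr J(D)$ is trivial and the Seshadri constant of $A$ exceeds $2n$. Then $H^0(P\otimes\mathscr J(D))\to H^0(P|_\Sigma)$ is surjective.*

*Proof.* On the blow-up of $\Sigma$, the class $A$ minus $n$ times the exceptional divisor is ample. So for small $\eta>0$ there is an effective $D'\equiv(1-\eta)A$ with multiplicity $n$ along $\Sigma$ and $\mathscr J(D+D')=\mathscr J(D)$ away from $\Sigma$. Apply (1.1) to $D+D'$. □

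**Theorem 1.2** ([8, Theorems 1 and 3.1]). *Let $M$ be a nef line bundle on an irreducible projective variety. Suppose that $M^e\cdot Z\ge(e\alpha)^e$ for every subvariety $Z$, of any dimension $e>0$, through a very general point. Then $\varepsilon(M,y)\ge\alpha$ at a very general point $y$. In particular, a nef and big line bundle on a $d$-fold has $\varepsilon(M,y)\geq 1/d$ at a very general point.*

The next statement is what the induction of Angehrn and Siu yields when it is stopped at the first center of small degree. Cutting down an $e$-dimensional center of degree greater than $n^{2e}$ costs less than $e/n^2$ times $A$.

**Theorem 1.3** ([1], [18, §10.4]). *Let $y\in Y$, and let $A$ be an ample $\mathbb Q$-divisor with $A^n>n^{2n}$. There is an effective $\mathbb Q$-divisor $D\equiv cA$, with $0<c<1$, such that $(Y,D)$ is log canonical but not klt at $y$ and its non-klt locus has a single component $Z$ through $y$. Moreover, either $Z=\{y\}$ or $A^e\cdot Z\le n^{2e}$, where $e=\dim Z$.*

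## 1.2 Fibrations

A *fibration* is a dominant rational map with irreducible general fiber. Given a fibration $g$ of $X$, let $N(g)\subset\Gamma$ be the image of the fundamental group of a desingularized general fiber. It is a closed normal subgroup.

Let $Y=X_U$ and $G=\Gamma/U$. Stein factorization identifies fibrations $g$ of $X$ with $G$-equivariant fibrations $Y\dashrightarrow S$. The image of $N(g)$ in $G$ is the stabilizer of a general fiber of $Y\dashrightarrow S$, that is, the kernel of the action of $G$ on $S$.

A fibration is *almost holomorphic* if its general fiber avoids the indeterminacy locus. A fibration from a smooth projective variety onto a non-uniruled variety is almost holomorphic, because the exceptional fibers of its graph are covered by rational curves.

Every variety $S$ has a canonical fibration $S\dashrightarrow W$, the MRC fibration, with rationally connected general fibers and with $W$ not uniruled (possibly a point). Any dominant map from $S$ to a non-uniruled variety factors through it. See [9] and [17, IV.5 and VI.1].

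To check that $\lambda(X)\le\rho(X)$, take a chain as in the introduction and pull back a general very ample divisor by the $i$-th fibration. The resulting class is numerically trivial on $F_i$ and not on $F_{i-1}$. These classes are therefore linearly independent.

## 1.3 Finite Groups

We will use the following classical facts.

(a) A $p$-group of order at least $p^{b(b+1)/2}$ has an abelian normal subgroup of order $p^b$ [11, III.7].

(b) A group of order $p^a$, with $a\geq1$, has derived length at most $1+\log_2a$ [11, III.7].

(c) A finite group with an abelian subgroup of index $i$ has an abelian normal subgroup of index at most $i^2$ [13, Theorem 1.41].

(d) Let $Q$ be finite and solvable, with Fitting subgroup $F$ and Frattini subgroup $\Phi$. Then $F/\Phi$ is a product of elementary abelian groups, and $Q/F$ acts faithfully on it [11, III.4].

(e) A solvable subgroup of $\mathrm{GL}_r$ over any field has derived length $O(\log(r+1))$, with an absolute implied constant [19].

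# 2. Subvarieties of Small Degree

No solvability is assumed in this section.

**Setting 2.1.** Fix a nef and big line bundle $M$ on $X$ and an integer $\delta\geq1$. A positive dimensional subvariety $Z$ of a $\Gamma$-cover $Y$ is *small* if $M^{\dim Z}\cdot Z\le\delta$.

Consider the rational functions on $Y$ that are constant on the general member of every covering family of small subvarieties. They form a Galois invariant subfield, algebraically closed in $\mathbb C(Y)$. This subfield defines an equivariant fibration
$$f_Y:Y\dashrightarrow S_Y.$$
There are only countably many families of subvarieties, so $f_Y$ contracts every small subvariety through a very general point.

We want to bound the degree of the fibers of $f_Y$. The tool is a variant of the differentiation arguments of [8, 12].

Let $V$ be smooth and projective of dimension $d$ over an algebraically closed field of characteristic zero, and let $P$ be a line bundle on $V$. Write $H_y(a)\subset H^0(V,P)$ for the space of sections of order at least $a$ at $y$, and $\mathrm{Bs}_y(a)$ for their common zero locus.

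**Lemma 2.2.** *Given an integer $a_0\ge1$, there are an integer $a\in[a_0,2^da_0]$ and a fibration of $V$ whose fiber through a general point $y$ is the unique component of $\mathrm{Bs}_y(a)$ containing $y$.*

*Proof.* Let $e(a)$ be the dimension of $\mathrm{Bs}_y(a)$ at $y$, for $y$ general. This function is nondecreasing and takes values in $[0,d]$. Hence $e(a)=e(2a)=:e$ for some $a=2^ia_0$ with $i\le d$.

Choose a dense open set $V^\circ$ on which both local dimensions equal $e$, and on which the spaces $H_y(a)$ and $H_y(2a)$ form vector bundles. Put
$$\mathcal B=\{(y,z)\in V^\circ\times V\mid z\in\mathrm{Bs}_y(a)\}.$$
After shrinking $V^\circ$, every component of $\mathcal B$ that meets the diagonal contains it.

*Claim.* If $(y,z)$ lies on a component $R$ of $\mathcal B$ containing the diagonal, then $\mathrm{Bs}_z(a)\subset\mathrm{Bs}_y(2a)$.

Extend $s\in H_y(2a)$ to a local section $\sigma$ of the bundle $H(2a)$, and view $\sigma$ as a section of $P$ depending on two variables. Its derivatives of order at most $a$ in the first variable are sections of $H(a)$, so they vanish on $R$. Since $R$ dominates the second factor, [8, Lemma 2.1] shows that $\sigma$ has multiplicity at least $a$ along $R$. Thus $s\in H_z(a)$, which proves the Claim.

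Now take $y\in V^\circ$ and an $e$-dimensional component $T\ni y$ of $\mathrm{Bs}_y(a)$. Consider a component of $\mathcal B|_{T\cap V^\circ}$ containing the diagonal of $T\cap V^\circ$. The closure of its second projection is irreducible and contains $T$. By the Claim it lies in $\mathrm{Bs}_y(2a)$, so it equals $T$.

Consequently, for general $z\in T$, the locus $\mathrm{Bs}_z(a)$ is contained in $T$ near $z$. Both have dimension $e$ there, so they agree near $z$.

It follows that for general $y$ there is a unique component $T_y$ of $\mathrm{Bs}_y(a)$ through $y$, and that $T_z=T_y$ for general $z\in T_y$. The map $y\mapsto[T_y]$ to the Chow variety is the required fibration. □

**Proposition 2.3.** *Let $V$ be a general fiber of $f_Y$, of dimension $d$. Then $M^d\cdot V\le(2^nn^n\delta)^n$. The stabilizer of $V$ in $\mathrm{Gal}(Y/X)$ has order at most the same number.*

*Proof.* We may assume $d>0$. Let $Z$ be a small subvariety of dimension $e$ through a very general point of $Y$, and let $z\in Z$ be very general. By Theorem 1.2, the class $M-\frac1eE$ is nef on the blow-up of $Z$ at $z$, where $E$ is the exceptional divisor. If a nonzero section of $kM|_Z$ has order $b$ at $z$, then
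$$0\le(M-\tfrac1eE)^{e-1}\cdot(kM-bE)\le k\delta-b\,e^{1-e}.$$
Hence $b<a_0:=k\delta n^n+1$.

Apply Lemma 2.2 to $kM$ on the geometric generic fiber of a resolution of $f_Y$. The loci $\mathrm{Bs}_y(a)$ form a family defined over $\mathbb C(S_Y)$, so we obtain a fibration $h$ of $Y$ through which $f_Y$ factors.

By the above estimate, every $Z$ as before is contained in $\mathrm{Bs}_z(a)$, and is therefore contracted by $h$. The definition of $f_Y$ then gives $h=f_Y$. This means that no nonzero section of $kM$ on the desingularized general fiber $\widetilde V$ has order at least $a$ at a general point. So
$$h^0(\widetilde V,kM)\le\binom{a+d-1}{d},\qquad a\le2^d(k\delta n^n+1).$$
Letting $k\to\infty$ proves the first assertion.

The stabilizer acts freely on $V$, and the image of $V$ in $X$ has $M$-degree at least one. This proves the second. □

As a consequence we recover, in the form we need, results that go back to Kollár [15, 16].

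**Corollary 2.4.** *Suppose that $\Gamma$ is generically large.*

1. *Given an ample $\mathbb Q$-divisor $A$ and $\alpha>0$, one has $\varepsilon(A,y)>\alpha$ at a very general point of $X_U$, for every sufficiently small $U$.*
2. *Every adjoint bundle $B$ is birational on some $\Gamma$-cover.*
3. *For every adjoint bundle $B$, every $\Gamma$-cover $Y$ and every torsion line bundle $\tau$ on $Y$, one has $H^0(Y,B+\tau)\ne0$.*

*Proof.* For (1), let $M$ be an integral multiple of $A$ and let $\delta$ be large. Choose $U$ so that the general fiber of $f_{X_U}$ has the least possible dimension, and let $g$ be the induced fibration of $X$.

The image of a small subvariety under a covering map is small. Hence, by minimality, $f_{X_{U'}}$ induces the same fibration $g$ for every $U'\subset U$. By Proposition 2.3 the image of $N(g)$ in $\Gamma/U'$ has bounded order, so $N(g)$ is finite. The general fiber of $g$ is therefore a point. Thus no small subvariety passes through a very general point of $X_{U'}$, and Theorem 1.2 applies.

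Now write $B\equiv K_X+D+A$ with $D$ effective and $A$ ample. By (1) and Lemma 1.1, sections of $B\otimes\mathscr J(D)$ separate very general points on some $\Gamma$-cover. This gives (2).

By (1.1), $h^0(Y,(B+\tau)\otimes\mathscr J(D))$ is an Euler characteristic. It is therefore independent of $\tau$ and multiplicative in étale covers. It is positive on one cover, hence on all of them, and (3) follows. □

# 3. Descent along Abelian Covers

## 3.1 Proof of Theorem A

**Lemma 3.1.** *Let $Y\to X$ be an abelian étale cover. Let $P_1,P_2,P_3$ be line bundles on $X$ that have a nonzero section after any torsion twist. If $|P_1+P_2|$ is birational on $Y$, then $|P_1+P_2+P_3|$ is birational on $X$.*

*Proof.* Fix a nonzero section of each $P_i$ on $X$. Dividing by these, we regard sections as rational functions. Let $\mathbb F\subset\mathbb C(X)$ be the field generated by $H^0(X,P_1+P_2+P_3)$.

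For a character $\chi$ of the Galois group, let $H_i(\chi)$ and $H_{12}(\chi)$ be the $\chi$-eigenspaces of $H^0(Y,P_i)$ and $H^0(Y,P_1+P_2)$. By hypothesis they are all nonzero, and $H_{12}(\chi)$ contains both $H_1(\chi)$ and $H_2(\chi)$.

Since $H_{12}(\chi)H_3(\chi^{-1})\subset\mathbb F$, the $\mathbb F$-span $\Lambda_\chi$ of $H_{12}(\chi)$ is one-dimensional, and $\Lambda_1=\mathbb F$. Since $H_1(\chi)H_2(\psi)\subset H_{12}(\chi\psi)$, we have $\Lambda_\chi\Lambda_\psi=\Lambda_{\chi\psi}$.

Thus $\bigoplus_\chi\Lambda_\chi$ is a domain of finite dimension over $\mathbb F$, hence a field. It contains $H^0(Y,P_1+P_2)$, so it is $\mathbb C(Y)$. Taking invariants gives $\mathbb F=\mathbb C(X)$. □

*Proof of Theorem A.* By Corollary 2.4, $|B_1+B_2|$ is birational on some $\Gamma$-cover. This cover is a tower of $\ell$ abelian covers, some possibly trivial. On each member of the tower, every sum of the $B_i$ has a section after any torsion twist. Applying Lemma 3.1 a total of $\ell$ times proves (1).

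For (2), take $B_1=(m-2\ell-2)K_X$ and $B_i=2K_X$ for $i>1$. □

## 3.2 Interpolation on the Fibers of a Cover

From now on $\Gamma$ is generically large and $B=K_X+L$ is a fixed adjoint bundle.

We say that a line bundle $P$ *interpolates* an étale cover $\pi:Y'\to Y$ if $H^0(Y',P)$ surjects onto the sections of $P$ over a general fiber of $\pi$. Equivalently, $P\otimes\pi_*\mathscr O_{Y'}$ is generically globally generated. For a tower $Y'\to Y\to X$, products and traces of sections give the following two rules.

- If $P$ interpolates $Y\to X$ and $P'$ interpolates $Y'\to Y$, then $P+P'$ interpolates $Y'\to X$.
- If $P$ interpolates $Y'\to X$, then it interpolates $Y\to X$.

**Definition 3.2.** For a closed normal subgroup $N\subset\Gamma$, let $k(N)$ be the least integer $k\ge0$ such that $kB$ interpolates $X_U\to X$ for every open normal $U\supset N$. If there is none, set $k(N)=\infty$.

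Clearly $k(\Gamma)=0$, and $k(N')\le k(N)$ when $N\subset N'$. Since $B$ is effective, every $k\geq k(N)$ has the stated property.

**Lemma 3.3.** *One has $k(N^{(1)})\le k(N)+1$.*

*Proof.* If $U\supset N^{(1)}$, the cover $X_U\to X_{UN}$ is abelian. By Corollary 2.4(3), $B$ has a nonzero eigensection on $X_U$ for each character of its Galois group. On a general fiber these sections restrict to nonzero multiples of the characters, and so form a basis. Hence $B$ interpolates $X_U\to X_{UN}$, and the first rule applies. □

The next lemma is the analogue for linear systems of an inequality of Blum-Smith and Derksen [3] on fields of invariants.

**Lemma 3.4.** *The system $|mB|$ is birational for every $m\ge2k(\{1\})+1$.*

*Proof.* Put $k=k(\{1\})$. It suffices to treat $m=2k+1$. Choose a $\Gamma$-cover $Y$, of degree $r$, on which $|B|$ is birational. Using a nonzero section of $B$ on $X$, regard sections as rational functions. Let $\mathbb F$ be the field generated by $H^0(X,mB)$.

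By interpolation there is a basis $s_1,\dots,s_r\in H^0(Y,kB)$ of $\mathbb C(Y)$ over $\mathbb C(X)$. For every $t\in H^0(Y,B)$, the matrix $(\mathrm{Tr}(ts_is_j))$ has entries in $\mathbb F$, and for $t=1$ it is invertible. Therefore multiplication by $t$ preserves $\bigoplus_i\mathbb Fs_i$.

The $\mathbb F$-algebra generated by these functions $t$ is thus finite dimensional. So it is a field, namely $\mathbb C(Y)$. It acts on an $\mathbb F$-vector space of dimension $r$, whence $[\mathbb C(Y):\mathbb F]\le r$ and $\mathbb F=\mathbb C(X)$. □

# 4. Interpolation over the Base of the Fibration

**Setting 4.1.** Take a $\Gamma$-cover on which $|B|$ is birational. Its base ideal is Galois invariant, so it descends to $X$. Replace $X$ by a resolution of this ideal, and $L$ by its pullback. This changes neither $\Gamma$ nor the sections of the multiples of $B$ on any $\Gamma$-cover.

Now $B$ is the sum of a nef and big line bundle $M$ and an effective divisor. Since $L$ is big, we can write
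$$2B\equiv K_X+\Delta+A+A_0,\qquad A=M+A_0,$$
with $\Delta$ an effective and $A_0$ an ample $\mathbb Q$-divisor. We use Setting 2.1 with this $M$ and with $\delta=n^{2n}$.

The following result treats all covers pulled back from $S_Y$ at once, regardless of their Galois groups.

**Proposition 4.2.** *Let $Y=X_U$, and let $g$ be the fibration of $X$ induced by $f_Y$. If $kB$ interpolates $Y\to X$, then $k(N(g))\le k+2$.*

*Proof.* Let $U'\supset N(g)$ be open and normal. Consider $\pi:X_{U\cap U'}\to Y$, and put $\mathscr E=\pi_*\mathscr O$, a flat bundle of rank $r$. By the two rules of §3.2, it is enough to prove that $2B\otimes\mathscr E$ is generically globally generated.

The cover $\pi$ splits completely over a desingularized general fiber of $f_Y$. If $A^n\le n^{2n}$ on $Y$, then $Y$ itself is small. In that case $\mathscr E$ is trivial and there is nothing to prove.

Otherwise choose a very general point $y\in Y$, in particular outside $\mathrm{Supp}\,\Delta$. Take $D\equiv cA$ and $Z$ as in Theorem 1.3. Then $Z$ is a point or is small, so it is contracted by $f_Y$. Hence $\pi$ splits over a Zariski neighborhood of $y$ in $Z$.

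**Step 1:** *Reduction to a single divisor.*

Let $\mu:\widetilde Y\to Y$ be a log resolution of $D+\Delta$. Choose a small effective $\mathbb Q$-divisor $F$, with general coefficients along the normal crossing divisor, such that $(1-c)\mu^*A-F$ is ample. For a suitable small $\eta>0$, consider the components of
$$(1-\eta)\mu^*D+\mu^*\Delta+F-K_{\widetilde Y/Y}$$
whose image contains $y$. Exactly one of them, $E$, has coefficient 1, and the others have coefficient less than 1.

Since $F$ is small, $E$ is a log canonical place of $(Y,D)$. Thus $y\in\mu(E)\subset Z$, and $\mu^*\mathscr E|_E$ is trivial.

Add to $(1-\eta)\mu^*D+\mu^*\Delta+F$ a general effective $\mathbb Q$-divisor, with small coefficients, that is $\mathbb Q$-linearly equivalent to the ample divisor $\mu^*((1-c)A+\eta D)-F$. The sum is $\mu^*D_1$ for an effective $D_1\equiv\Delta+A$. Repeating this with the coefficient of $E$ in $F$ slightly lowered gives an effective $D_0\equiv\Delta+A$. We have
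$$\lfloor\mu^*D_1\rfloor=\lfloor\mu^*D_0\rfloor+E,\qquad \mathscr J(D_0)_y=\mathscr O_{Y,y},\qquad\mathscr J(D_1)_y\ne\mathscr O_{Y,y}.$$

Put $R=2\mu^*B+K_{\widetilde Y/Y}-\lfloor\mu^*D_0\rfloor$ and $\mathscr Q=\mu_*\mathscr O_E(R)$. Local vanishing gives an exact sequence
$$0\to 2B\otimes\mathscr J(D_1)\to2B\otimes\mathscr J(D_0)\to\mathscr Q\to0.\tag{4.1}$$

**Step 2:** *The sheaf $\mathscr Q$ has a nonzero section.*

We use Kollár's Euler characteristic argument again. By (1.1) and (4.1), $\mathscr Q$ has no higher cohomology, on $Y$ or on any étale cover.

Pass to a cover on which $\varepsilon(A_0,y_1)>2n$ at a point $y_1$ over $y$. By Lemma 1.1 there is a section of $2B\otimes\mathscr J(D_0)$ that does not vanish at $y_1$. Its image in the pullback of $\mathscr Q$ is nonzero. By multiplicativity, $h^0(Y,\mathscr Q)=\chi(\mathscr Q)>0$.

**Step 3:** *Lifting.*

By Step 2 and the triviality of $\mu^*\mathscr E|_E$, the bundle $\mathscr O_E(R)\otimes\mu^*\mathscr E$ has $r$ sections that are independent at a general point of $E$. Tensor (4.1) by $\mathscr E$ and apply (1.1). The sections then lift to $\mathscr O(R)\otimes\mu^*\mathscr E$.

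The determinant of the lifts is nonzero along $E$, so they are generically independent on $\widetilde Y$. They are sections of $2B\otimes\mathscr J(D_0)\otimes\mathscr E\subset2B\otimes\mathscr E$, as required. □

# 5. Solvable Groups Acting on Rationally Connected Varieties

A finite group acting on a rationally connected variety has a subgroup of bounded index with a fixed point. Prokhorov and Shramov [21] deduced this from the boundedness of Fano varieties. We need an explicit estimate for $p$-groups. It is only an auxiliary statement, in the spirit of [10, 23], and we include a direct proof.

Let $\nu$ be a $p$-adic valuation on $\overline{\mathbb Q}$ with $\nu(p)=1$.

**Lemma 5.1.** *A finite $p$-group acting on a smooth projective variety $R$, with $\dim R\le n$ and $\chi(\mathscr O_R)=1$, has an orbit of size at most $p^{11n^4}$.*

*Proof.* Consider all actions of finite $p$-groups $P$ on smooth projective schemes $R$, possibly disconnected and of dimension at most $e$, that carry an equivariant vector bundle $\xi$ with $\nu(\chi(\xi))\le v$. Let $\omega(e,v)$ be the supremum of $\log_p$ of the smallest orbit size. We will show that
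$$\omega(e,v)\le\max\{\,v+(v+1)(2v+1),\ \ 3v+1+\omega(e-1,v+e)\,\},\tag{5.1}$$
where the second term is absent if $e=0$. Starting from $(n,0)$, only values $v\le n^2$ occur. Hence
$$\omega(n,0)\le n(3n^2+1)+n^2+(n^2+1)(2n^2+1)\le11n^4.$$

**Step 1:** *Reduction to a central kernel.*

Decompose $\xi$ according to the components $R_0$ of $R$, and then according to the irreducible representations $\sigma$ of the subgroup $K$ that fixes $R_0$ pointwise. The group $P$ permutes the summands. So for some pair $(R_0,\sigma)$ the stabilizer $P_1$ has index at most $p^v$, and $\mathrm{Hom}_K(\sigma,\xi|_{R_0})$ has Euler characteristic of valuation at most $v$.

By Clifford theory, this bundle is equivariant under a central extension of $P_1/K$ by a cyclic $p$-group of scalars. At the cost of a factor $p^v$ in the orbit size, we may therefore assume that $R$ is connected, and that the kernel $K$ of the action is central and acts on $\xi$ by a faithful character.

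If $|P/K|<p^{(v+1)(2v+1)}$, we obtain the first term of (5.1). Assume the contrary.

**Step 2:** *An element whose trace has small valuation.*

By §1.3(a) there is a normal subgroup $H\supset K$ such that $H/K$ is abelian of order $p^{2v+1}$. Let $H_0$ be the center of $H$. Every irreducible representation of $H$ that is faithful on $K$ has dimension $q=[H:H_0]^{1/2}$.

Write $\mathrm{tr}(g)$ for the trace of $g$ on $\sum(-1)^iH^i(R,\xi)$. Extend the character of $K$ to a character $\psi$ of $H_0$. By orthogonality of characters,
$$\sum_{g\in H_0/K}\mathrm{tr}(g)\psi(g)^{-1}$$
is an integer divisible by $q[H_0:K]$, hence by $p^{v+1}$. The identity term has valuation at most $v$. So $\nu(\mathrm{tr}(g))\le v$ for some $g\in H_0\setminus K$.

The conjugates of $g$ lie in $H$ and all have the same nonzero trace. They are therefore distinct modulo $K$. Thus the centralizer of $g$ has index at most $p^{2v+1}$.

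**Step 3:** *Passing to the fixed locus.*

The holomorphic Lefschetz formula [2] reads
$$\mathrm{tr}(g)=\chi\Big(R^g,\ \big(\textstyle\sum_\zeta\zeta\,\xi_\zeta\big)\cdot\prod_{\zeta\ne1}\big(\sum_i(-\zeta)^i\Lambda^i\mathscr N_\zeta\big)^{-1}\Big),$$
where $\xi_\zeta$ and $\mathscr N_\zeta$ are the eigenbundles of $g$ on $\xi$ and on the conormal bundle. If $\mathscr N_\zeta$ has rank $r$, the splitting principle gives
$$\sum_i(-\zeta)^i\Lambda^i\mathscr N_\zeta=(1-\zeta)^r\Big(1+\sum_{i\ge1}\Big(\frac{-\zeta}{1-\zeta}\Big)^i\gamma_i\Big).$$
Here $\gamma_i$ is an integral combination of exterior powers of $\mathscr N_\zeta$ whose Chern character vanishes in degrees less than $i$.

Expand the inverses. On each component of $R^g$, the number of factors $1-\zeta$ in a denominator is at most the codimension plus the dimension, hence at most $e$. Also $\nu(1-\zeta)\le1$.

Thus $\mathrm{tr}(g)$ is a combination, with coefficients of valuation at least $-e$, of Euler characteristics of bundles on $R^g$ that are equivariant under the centralizer of $g$. One of these Euler characteristics has valuation at most $v+e$. As $\dim R^g<e$, this proves (5.1). □

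**Proposition 5.2.** *There is an absolute constant $c$ with the following property. Let $n\ge2$ and let $Q$ be a finite solvable group. Suppose that $Q$ acts faithfully and birationally on a rationally connected variety of dimension at most $n$, or that $|Q|\le(2n^3)^{n^2}$. Then $Q$ has derived length at most $c\log n$.*

*Proof.* In both cases, every $p$-subgroup of $Q$ has an abelian subgroup of index at most $p^{12n^4}$ generated by at most $n$ elements. In the second case the trivial subgroup will do. In the first case, regularize the action and apply Lemma 5.1. The stabilizer of a point acts faithfully on the tangent space. Being a $p$-group it is monomial, so it has a diagonal subgroup of index at most $p^n$.

Every $p$-subgroup of $Q$ is therefore generated by at most $13n^4$ elements. By §1.3(b) and (c), it has derived length at most $2+\log_2(24n^4)$. The Fitting subgroup $F$ satisfies the same bound on derived length.

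By §1.3(d), $Q/F$ embeds in a product of groups $\mathrm{GL}_r(\mathbb F_p)$ with $r\le13n^4$. We conclude by §1.3(e). □

# 6. Proof of Theorem B

Let $\Gamma$ be prosolvable and generically large. We work in Setting 4.1, but $\lambda(X)$ and almost holomorphicity always refer to the original model of $X$. Put $j=\lfloor2c\log n\rfloor+1$.

For a $\Gamma$-cover $Y=X_U$, compose $f_Y$ with the MRC fibration of its base:
$$Y\dashrightarrow S_Y\dashrightarrow W_Y.$$
The composition is equivariant, so it induces a fibration $h_U$ of $X$.

**Lemma 6.1.**

1. *The fibration $h_U$ is almost holomorphic.*
2. *If $U'\subset U$, then $h_U$ factors through $h_{U'}$.*
3. *One has $N(h_U)^{(j-1)}\subset U$.*
4. *If $kB$ interpolates $X_U\to X$, then $k(N(h_U))\le k+2$.*

*Proof.* (1) The variety $W_Y$ is not uniruled. So the map to $W_Y$ is almost holomorphic on every smooth projective model of $Y$, including the étale cover of the original $X$. This property descends to the quotient.

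(2) Put $Y'=X_{U'}$. Images of small subvarieties are small, so $S_{Y'}$ dominates $S_Y$. The resulting map $S_{Y'}\dashrightarrow W_Y$ factors through $W_{Y'}$.

(3) Let $G_1\supset G_2$ be the kernels of the actions of $\Gamma/U$ on $W_Y$ and on $S_Y$. The image of $N(h_U)$ in $\Gamma/U$ is $G_1$. By Proposition 2.3, $|G_2|\le(2n^3)^{n^2}$. The group $G_1/G_2$ acts faithfully on a general fiber of $S_Y\dashrightarrow W_Y$, which is rationally connected. By Proposition 5.2, $G_1$ has derived length at most $j-1$.

(4) This follows from Proposition 4.2, because $N(h_U)$ contains the subgroup $N(g)$ considered there. □

*Proof of Theorem B.* We construct almost holomorphic fibrations $h_i$ with strictly decreasing fibers, and open normal subgroups $U_i$, such that $N_i:=N(h_i)$ satisfies
$$N_i^{(j-1)}\subset U_i,\qquad k(N_i)\le i(j+2).\tag{6.1}$$
Start with $h_0$ constant and $U_0=N_0=\Gamma$.

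Suppose that $N_i^{(j)}\ne\{1\}$. A nontrivial prosolvable group is not perfect, so $N_i^{(j-1)}\ne N_i^{(j)}$. Choose an open normal subgroup $U_{i+1}\subset U_i$ of $\Gamma$ that contains $N_i^{(j)}$ but not $N_i^{(j-1)}$. Set $h_{i+1}=h_{U_{i+1}}$.

By Lemma 3.3, the bundle $(k(N_i)+j)B$ interpolates $X_{U_{i+1}}\to X$. Parts (3) and (4) of Lemma 6.1 now give (6.1) for $i+1$.

By part (2), the fibers of $h_{i+1}$ are contained in those of $h_i$. The containment is strict, since $U_{i+1}$ contains $N_{i+1}^{(j-1)}$ but not $N_i^{(j-1)}$.

The construction therefore stops at some $i\le\lambda(X)$, where $N_i^{(j)}=\{1\}$. One more application of Lemma 3.3 gives
$$k(\{1\})\le\lambda(X)(j+2)+j.\tag{6.2}$$
By Lemma 3.4, $|mB|$ is birational for every $m\ge2\lambda(X)(j+2)+2j+1$. This proves (1).

For (2), take $B=2K_X$. Odd multiples are covered because $3K_X$ is effective by Corollary 2.4(3). Enlarging $C$ finishes the proof. □

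*Proof of Particular Case C.* The maximal prosolvable quotient $\Gamma$ of $\hat\pi_1(X)$ is infinite. By [15, §4] (see also [4]), there is an almost holomorphic fibration $g$ with $N(g)$ finite that contracts every subvariety through a very general point whose fundamental group has finite image in $\Gamma$.

Since $\Gamma$ is infinite, $g$ is not constant. Since $\lambda(X)\le\rho(X)=1$, it is birational. So $\Gamma$ is generically large, and Theorem B applies. □

# 7. Final Remarks

Inequality (6.2) says more than birationality. For $m\geq C\lambda(X)\log n$, the bundle $mB\otimes\mathscr E$ is generically globally generated for every flat bundle $\mathscr E$ whose monodromy is a finite quotient of $\Gamma$. The bound does not depend on the rank of $\mathscr E$. This statement plays here the role that continuous global generation plays for irregular varieties.

We have not obtained a bound independent of the dimension for all varieties with generically large fundamental group. Lemma 3.3 gives no information when $\Gamma$ is perfect. Even for prosolvable groups, we do not know whether the factors $\lambda(X)$ and $\log n$ are necessary.

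**Problem.** *Is the tricanonical map birational for every smooth projective variety of general type with generically large fundamental group?*
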